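\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\pfbegin}{\noindent{\bf Proof:\ }}
\newcommand{\pfend}{\hspace*{\fill}$\Box$\par\bigskip}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\diag}{diag}

\title{A Short Algorithmic Proof of Suslin's Stability Theorem
by Diagonal Conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a field and $n\geq 3$. By Suslin's stability theorem, the
elementary matrices generate $SL_n(k[x_1,\ldots,x_m])$. We give a short,
self-contained proof which is also an algorithm. It factors the matrix over
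the field of rational functions, and then removes the denominators by an
induction whose step consists of constant row and column operations and one
conjugation by $\diag(x_m,1,\ldots,1)$. The proof needs no completion of
unimodular columns, no Mennicke symbols, no resultants and no maximal ideals.
\end{abstract}

\section{Introduction}

In 1977, A.~Suslin \cite{suslin} showed that, for matrices of size at least
three, the conclusion of Gaussian elimination survives the passage from a
field to a polynomial ring. H.~Park and C.~Woodburn \cite{pw} later made his
result algorithmic. The theorem, including its algorithmic part, reads as
follows.

\begin{thm}\label{thm:main}
(Suslin's Stability Theorem)
Let $k$ be any field, $m\geq 0$ and $n\geq 3$. Every matrix in
$SL_n(k[x_1,\ldots,x_m])$ is a product of elementary matrices. Such a product
can be found by an algorithm that uses only arithmetic and tests for zero
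in $k$.
\end{thm}

\begin{definition}
Let $R$ be a commutative ring, and let $\be_1,\ldots,\be_n$ be the standard
column vectors. The {\em elementary matrices} over $R$ are
$E_{ij}(a)=I+a\,\be_i\be_j^t$, where $i\neq j$ and $a\in R$. They generate a
group $E_n(R)$, whose members we call {\em realizable}, as in {\rm\cite{pw}}.
\end{definition}

\begin{remark}\rm
Theorem~\ref{thm:main} is the case proved in \cite{pw}. The version over a
Noetherian coefficient ring quoted in the introduction there needs further
hypotheses, since some Dedekind domains $R$ have $SL_3(R)\neq E_3(R)$
\cite[p.~57]{lam}.
\end{remark}

The usual proof, given in \cite{pw} and, with variations, in
\cite[Ch.~VI]{lam} and \cite[Ch.~XVII]{lq}, has four parts:
\begin{enumerate}
\item[(a)] a factorization of the conjugates of an elementary matrix;
\item[(b)] Quillen patching for $E_n$;
\item[(c)] the transitivity of $E_n$ on unimodular columns, a strong form of
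the Quillen--Suslin theorem, which needs its own local argument and its own
patching, and which reduces the problem to a $2\times2$ block;
\item[(d)] a computation with Mennicke symbols over a local ring \cite{gm},
which disposes of that block.
\end{enumerate}
Another route goes through Suslin's {\em monic inversion theorem}
\cite[Corollary~5.7]{suslin}, whose classical proof adds to (a) and (b) a
structure theory for $E_n(R[X,X^{-1}])$ over a local ring $R$.

We keep (a) and (b), and prove them in full. Parts (c) and (d) are replaced by
the single induction of Theorem~\ref{thm:descent}. It treats the whole matrix
at once, and it gives the form of monic inversion that we need without any
structure theory. That induction is the contribution of this paper; we have
not found it in the literature. The only outside fact we use is Gaussian
elimination over a field.

\begin{itemize}
\item In section 2, we put products of constant and elementary matrices in a
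standard form, and see that conjugation by $\diag(X,1,\ldots,1)$ does them no
harm.
\item In section 3, we read off patching from the same standard form.
\item In section 4, we carry out the induction.
\item In section 5, we deduce Theorem~\ref{thm:main} and check that each step
is effective.
\end{itemize}

Throughout, $n\geq3$, $R$ is an integral domain, $R_s=R[1/s]$ for $s\neq0$,
and
\[
D=\diag(X,1,\ldots,1).
\]
For $j>1$, passing from a matrix $M$ to $D^{-1}MD$ divides the $(1,j)$ entry
by $X$ and multiplies the $(j,1)$ entry by $X$. The other entries and the
determinant do not change.

\section{Factorization of Tame Matrices}

The two lemmas of this section are Suslin's calculations \cite{suslin}, which
appear in sections 2 and 3 of \cite{pw} in terms of Cohn-type matrices.

\begin{definition}
A column $\bv$ and a row $\bw$ of length $n$ form an {\em admissible pair} if
$\bw\bv=0$ and some entry of $\bw$ is zero.
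\end{definition}

\begin{lemma}\label{lem:pair}
If $(\bv,\bw)$ is an admissible pair over $R$, then $I+\bv\bw\in E_n(R)$.
\end{lemma}

\pfbegin
Suppose $w_l=0$, and put $\alpha=(\bv-v_l\be_l)\be_l^t$ and
$\beta=\be_l\bw$. Then $\alpha^2=\beta^2=\beta\alpha=0$ and
$\bv\bw=v_l\beta+\alpha\beta$. Hence
\[
I+\bv\bw=(I+v_l\beta)(I+\alpha)(I+\beta)(I-\alpha)(I-\beta).
\]
Each factor differs from $I$ only in the off-diagonal entries of a single row
or a single column, so it is a product of $n-1$ elementary matrices.
\pfend

\begin{definition}
A matrix $A=A(X)\in GL_n(R[X])$ is {\em tame over $R$} if it lies in the
subgroup generated by $GL_n(R)$ and $E_n(R[X])$.
\end{definition}

\begin{lemma}\label{lem:form}
If $A$ is tame over $R$, then
\begin{equation}\label{eq:form}
A=\prod_\nu\,(I+Xf_\nu\bv_\nu\bw_\nu)\cdot A(0)
\end{equation}
with $f_\nu\in R[X]$ and admissible pairs $(\bv_\nu,\bw_\nu)$ over $R$. In
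particular, $A\in E_n(R[X])\cdot A(0)$.
\end{lemma}

\pfbegin
Split each elementary factor of $A$ as $E_{ij}(c)E_{ij}(Xf)$ with $c\in R$,
and move all constant factors to the right. This writes $A$ as a product of
matrices $CE_{ij}(Xf)C^{-1}$ with $C\in GL_n(R)$, followed by one constant
matrix. Setting $X=0$ shows that the latter is $A(0)$.

Now $CE_{ij}(Xf)C^{-1}=I+Xf\bv\bw$, where $\bv=C\be_i$ and
$\bw=\be_j^tC^{-1}$. We have $\bw\bv=0$, and the row $\bg=\be_i^tC^{-1}$
satisfies $\bg\bv=1$. For $\lambda<\mu$ put
\[
\bw^{\lambda\mu}=(w_\lambda g_\mu-w_\mu g_\lambda)
(v_\mu\be_\lambda^t-v_\lambda\be_\mu^t).
\]
These rows add up to $(\bg\bv)\bw-(\bw\bv)\bg=\bw$. Each satisfies
$\bw^{\lambda\mu}\bv=0$, and each has a zero entry because $n\geq3$. So the
pairs $(\bv,\bw^{\lambda\mu})$ are admissible, and
\[
I+Xf\bv\bw=\prod_{\lambda<\mu}(I+Xf\bv\bw^{\lambda\mu}).
\]
This proves (\ref{eq:form}). The last assertion is Lemma~\ref{lem:pair} for
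the pairs $(Xf_\nu\bv_\nu,\bw_\nu)$ over $R[X]$.
\pfend

A statement like the next one also occurs in the classical proofs of monic
inversion; see \cite{suslin,stavrova}.

\begin{cor}\label{cor:conj}
Let $A$ and $A'=D^{-1}AD$ both lie in $GL_n(R[X])$. If $A'$ is tame over $R$,
so is $A$.
\end{cor}

\pfbegin
Write $A'$ in the form (\ref{eq:form}), and compute $A=DA'D^{-1}$ factor by
factor. First,
\[
D(I+Xf\bv\bw)D^{-1}=I+(fD\bv)(X\bw D^{-1}).
\]
Since $X\bw D^{-1}=(w_1,Xw_2,\ldots,Xw_n)$, the pair on the right is
admissible over $R[X]$, and Lemma~\ref{lem:pair} applies. Second, the
$(j,1)$ entries of $A'$ with $j>1$ are multiples of $X$. Therefore
$A'(0)=\left(\begin{smallmatrix}a&\bb\\0&C\end{smallmatrix}\right)$ with $a$
and $C$ invertible over $R$, and
\[
DA'(0)D^{-1}=\begin{pmatrix}a&0\\0&C\end{pmatrix}
\begin{pmatrix}1&Xa^{-1}\bb\\0&I_{n-1}\end{pmatrix}
\]
is tame as well.
\pfend

\section{Glueing of Local Factorizations}

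Tameness can be tested locally. The argument is Quillen's \cite{quillen}, as
adapted to elementary matrices by Suslin \cite{suslin}; compare
\cite[section~3]{pw}.

\begin{thm}\label{thm:glue}
(Patching)
Let $s_1,\ldots,s_L$ be nonzero elements generating the unit ideal of $R$. If
$A\in GL_n(R[X])$ is tame over every $R_{s_i}$, then it is tame over $R$.
\end{thm}

\pfbegin
Let $s$ be one of the $s_i$. As a matrix in a new variable $Y$, the matrix
$A(X+Y)$ is tame over $R_s[X]$. By Lemma~\ref{lem:form},
\[
A(X+Y)=\prod_\nu\,(I+Yf_\nu\bv_\nu\bw_\nu)\cdot A(X)
\]
with $f_\nu\in R_s[X,Y]$ and admissible pairs over $R_s[X]$. Choose $l\geq1$
so that all of $s^lf_\nu$, $s^l\bv_\nu$, $s^l\bw_\nu$ have coefficients in
$R$. Given $a,b\in R[X]$, substitute $a$ for $X$ and $s^{3l}b$ for $Y$. Each
factor of the product then comes from an admissible pair over $R[X]$, so
Lemma~\ref{lem:pair} gives
\begin{equation}\label{eq:shift}
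A(a+s^{3l}b)\in E_n(R[X])\cdot A(a).
\end{equation}
Take $l$ large enough for all the $s_i$. Raising a relation $\sum t_is_i=1$
to the power $3lL$ gives a relation $\sum c_is_i^{3l}=1$ with $c_i\in R$.
Starting from $a=0$, apply (\ref{eq:shift}) with $s=s_i$ and $b=c_iX$ for
$i=1,\ldots,L$ in turn. The increments add up to $X$, so
$A(X)\in E_n(R[X])\cdot A(0)$.
\pfend

\section{Reduction to $GL_n(R)$}

Consider the following subring of the fraction field of $R[X]$:
\[
\cO_R=\{\,g/f \mid f,g\in R[X],\ f\text{ monic},\ \deg g\leq\deg f\,\}.
\]
It contains $R$ and $1/X$, and $\cO_R\cap R[X]=R$. Evaluation at infinity,
which sends $h=g/f$ to the coefficient $h(\infty)$ of $X^{\deg f}$ in $g$, is
an $R$-algebra homomorphism $\cO_R\to R$. If $h(\infty)=0$, then
$Xh\in\cO_R$.

\begin{definition}
A {\em word of length $r$} over $R$ is a matrix given as a product
\[
P=U_0DU_1D\cdots DU_r,\qquad U_0,\ldots,U_r\in GL_n(\cO_R).
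\]
Its {\em head} is the column $U_0(\infty)\be_1$.
\end{definition}

Lengths add when words are multiplied. Multiplying a word on the left by
$C\in GL_n(R)$ keeps its length and multiplies its head by $C$. A word over
$R$ is also a word over $R_s$, with the same head.

\begin{lemma}\label{lem:cancel}
If $P$ is a word of length $r\geq1$ with head $\be_1$, then $D^{-1}P$ is a
word of length $r-1$.
\end{lemma}

\pfbegin
The $(j,1)$ entries of $U_0$ with $j>1$ vanish at infinity, so $D^{-1}U_0D$
has entries in $\cO_R$. Its determinant is that of $U_0$, so it lies in
$GL_n(\cO_R)$. Now $D^{-1}P=(D^{-1}U_0D)\,U_1D\cdots DU_r$.
\pfend

\begin{thm}\label{thm:descent}
(Cancellation)
Let $A\in GL_n(R[X])$. If $A=PQ^{-1}$ for two words $P,Q$ over $R$ of the same
length $r$, then $A$ is tame over $R$.
\end{thm}

\pfbegin
We use induction on $r$, for all domains $R$ at once. If $r=0$, the entries of
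$A$ and $A^{-1}$ lie in $\cO_R\cap R[X]=R$, so $A\in GL_n(R)$.

Let $r\geq1$. For $C_1,C_2\in GL_n(R)$, the replacement
\[
(A,P,Q)\longmapsto(C_1AC_2^{-1},\,C_1P,\,C_2Q)
\]
affects neither the hypothesis nor the conclusion. Taking for $C_1$ and $C_2$
the matrices $U_0(\infty)^{-1}$ of the two words, we may assume that both
heads are $\be_1$. The matrices $E_{1j}(c)$ fix $\be_1$. So, without changing
the heads, we may still add constant multiples of other rows of $A$ to its
first row, and constant multiples of its first column to other columns.

Let $(a_1,\ldots,a_n)^t$ be the first column of $A(0)$. As $A(0)$ is
invertible, the elements
\begin{equation}\label{eq:cover}
a_1,\quad a_1+a_2,\quad\ldots,\quad a_1+a_n
\end{equation}
generate the unit ideal of $R$. By Theorem~\ref{thm:glue}, it suffices to
prove that $A$ is tame over $R_s$ for each nonzero $s$ in this list.

At most one permitted row operation makes the $(1,1)$ entry of $A(0)$ equal to
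$s$. Permitted column operations over $R_s$ then turn the first row of $A(0)$
into $(s,0,\ldots,0)$. The $(1,j)$ entries of $A$ with $j>1$ are now divisible
by $X$, so
\[
A'=D^{-1}AD=(D^{-1}P)(D^{-1}Q)^{-1}
\]
lies in $GL_n(R_s[X])$. By Lemma~\ref{lem:cancel}, $D^{-1}P$ and $D^{-1}Q$ are
words of length $r-1$ over $R_s$. Thus $A'$ is tame over $R_s$ by induction,
and so is $A$ by Corollary~\ref{cor:conj}.
\pfend

\begin{remark}\rm
Geometrically, $P$ and $Q$ describe two chains of elementary modifications, at
$\infty$, of trivial vector bundles on the projective line. The induction step
performs the first modification of each chain, and keeps both bundles trivial
by one common modification at $0$. Modifying a bundle at one point to make up
for its behavior at another is a known device; see for instance \cite{fp}. The
proof does not depend on this interpretation.
\end{remark}

We obtain the following form of Suslin's monic inversion theorem.

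\begin{cor}\label{cor:monic}
Let $A\in GL_n(R[X])$ and let $q\in R[X]$ be monic. If $A$ is realizable over
$R[X][1/q]$, then $A$ is tame over $R$.
\end{cor}

\pfbegin
Let $D_i$ be the diagonal matrix with $X$ in position $i$ and $1$ elsewhere.
It is conjugate to $D$ by a permutation matrix, so it is a word of length $1$.
Every element of $R[X][1/q]$ has the form $X^dh$ with $d\geq0$ and
$h\in\cO_R$, and
\[
X^d\,E_{ij}(X^dh)=D_i^d\,E_{ij}(h)\prod_{l\neq i}D_l^d
\]
is a word of length $nd$. Multiply these identities over the elementary
factors of $A$, and let $N$ be the sum of the exponents $d$. Then $P=X^NA$ is
a word of length $nN$. So is $Q=X^NI=(D_1\cdots D_n)^N$. Since $A=PQ^{-1}$,
Theorem~\ref{thm:descent} applies.
\pfend

\section{Realization Algorithm for $SL_n(k[x_1,\ldots,x_m])$}

\noindent{\bf Proof of Theorem~\ref{thm:main}:}
We use induction on $m$. The case $m=0$ is Gaussian elimination. For $m\geq1$,
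put $R=k[x_1,\ldots,x_{m-1}]$ and $X=x_m$, and let $A\in SL_n(R[X])$.

\medskip
\noindent{\em Step 1.}
By Gaussian elimination, factor $A$ into elementary matrices over the field
$k(x_1,\ldots,x_m)$. Let $q\in R[X]$ be a nonzero common denominator of their
entries.

\medskip
\noindent{\em Step 2.}
Make $q$ monic by Nagata's change of variables. Choose an integer $\delta$
larger than the total degree of $q$. The $k$-automorphism of $R[X]$ that fixes
$X$ and sends $x_i$ to $x_i+X^{\delta^i}$ for $i<m$ takes a monomial
$X^{d_0}x_1^{d_1}\cdots x_{m-1}^{d_{m-1}}$ to a monic polynomial in $X$ of
degree $\sum d_i\delta^i$. These degrees are distinct for the monomials of
$q$. The automorphism and its inverse take elementary matrices to elementary
matrices. After applying it and scaling $q$ by an element of $k^*$, we may
therefore assume that $q$ is monic in $X$.

\medskip
\noindent{\em Step 3.}
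By Corollary~\ref{cor:monic}, $A$ is tame over $R$. Lemma~\ref{lem:form} then
writes $A$ as a product of elementary matrices followed by $A(0)$. Finally,
$A(0)\in SL_n(R)$ is realizable by induction.

\medskip
It remains to check that this is an algorithm. Store a tame matrix or a word
as its list of factors. Store an element of $R_s$ as a fraction $a/s^l$, and
an element of $\cO_R$ as a fraction with monic denominator. Ring operations
and tests for zero then reduce to those of $k$, and the exponent $l$ in
Theorem~\ref{thm:glue} can be read off.

Keep with each member of $GL_n(R)$, $GL_n(R[X])$ or $GL_n(\cO_R)$ its inverse.
At the start, $A^{-1}$ is the adjugate of $A$, and the factors $U_i$ are
products of elementary and permutation matrices. Afterwards the inverses are
carried along through products, evaluations, conjugations by $D$ and passage
to diagonal blocks. The only relation generating the unit ideal that has to be
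supplied is the one for (\ref{eq:cover}). If $(g_1,\ldots,g_n)$ is the first
row of $A(0)^{-1}$, it is
\[
(g_1-g_2-\cdots-g_n)\,a_1+\sum_{j=2}^ng_j(a_1+a_j)=1.
\]
Every other step is given by an explicit formula. The recursion in
Theorem~\ref{thm:descent} has depth $r$ and at most $n$ branches at each node,
so it terminates.
\pfend

\begin{remark}\rm
Unlike the algorithm of \cite{pw}, this one does not search for common zeros
over $\bar k$, test ideal membership, or call on an effective Nullstellensatz.
We make no claim of efficiency: as it stands, the recursion can produce a
number of factors that is exponential in $r$.
\end{remark}

\end{document}
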